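\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Equitable coloring of sparse graphs\\ with fewer than $\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper coloring is equitable if no color class exceeds another by more than one vertex. Liu and Zhang proved that every $d$-degenerate graph with maximum degree $\Delta\geq 6.21d$ is equitably $r$-colorable for all $r\geq\Delta$, and they obtained a similar theorem for graphs of bounded hereditary density. We determine the optimal number of colors for degenerate graphs in almost the whole range. For every $\eps>0$ and all large $\Delta$, every $d$-degenerate graph of any order with maximum degree $\Delta\geq(1+\eps)d$, where $d\geq2$, is equitably $r$-colorable for all $r\geq(\Delta+d+1)/2$. This bound is sharp; Kostochka and Nakprasit had proved it for $\Delta\geq 27d$. Consequently, if every subgraph $H$ of $G$ has at most $m_1|H|$ edges, where $m_1\geq 1$, and $\Delta(G)\geq(2+\eps)m_1$ is large, then every $r\geq(\Delta(G)+1)/2+m_1$ suffices. We apply this to $k$-planar graphs.
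\end{abstract}

\section{Introduction}

A graph $G$ is \emph{equitably $r$-colorable} if $V(G)$ can be divided into $r$ independent sets, called \emph{color classes}, each of size $\lfloor |G|/r\rfloor$ or $\lceil |G|/r\rceil$. Here $|G|$ and $\lVert G\rVert$ denote the numbers of vertices and edges of $G$.

The term is due to Meyer \cite{Meyer}. The basic result on the subject is the theorem of Hajnal and Szemer\'edi \cite{HS} that every $r>\Delta(G)$ suffices. Kierstead and Kostochka \cite{KK} extended it to graphs in which the ends of each edge have degree sum less than $2r$. We refer to \cite{KKX} for a survey.

Chen, Lih, and Wu \cite{CLW} conjectured that $r=\Delta(G)$ also suffices for a connected graph other than a complete graph, an odd cycle, or $K_{2m+1,2m+1}$. This was verified for planar graphs with $\Delta\geq8$ \cite{KLX}, for 1-planar graphs with $\Delta\geq13$ \cite{CM}, and for large graphs whose maximum degree is linear in the order \cite{CLSW}.

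Liu and Zhang \cite{LZ} treated sparse graphs in general. Let $\mathcal G_{m_1,m_2}$ consist of the graphs in which every subgraph $H$ has at most $m_1|H|$ edges, and at most $m_2|H|$ edges if it is bipartite. Write $\mathcal G_d=\mathcal G_{d,d}$. They proved that $G\in\mathcal G_{m_1,m_2}$ is equitably $r$-colorable for all $r\geq\Delta(G)$ if
\begin{equation}\label{eq:LZ}
m_1\leq1.8m_2\qquad\text{and}\qquad \Delta(G)\geq\frac{2m_1}{1-\beta},
\end{equation}
where $\beta\in[1/2,1)$ solves $2m_2(1-\beta)(1+\beta)^2=m_1\beta(2+\beta)$. For $\mathcal G_d$ it is enough that $\Delta(G)\geq6.21d$. A recent preprint of Choi and Sieniawski \cite{CS} proves the Chen--Lih--Wu Conjecture in full. The remaining question for sparse graphs is therefore how far below $\Delta(G)$ one can go.

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has minimum degree at most $d$. The join of $K_d$ with $\Delta-d+1$ independent vertices is $d$-degenerate and has maximum degree $\Delta$. In an equitable coloring of it, the vertices of $K_d$ form singleton classes, so all classes have size at most two and at least $(\Delta+d+1)/2$ colors are needed. Kostochka and Nakprasit \cite{KN} proved the following statement under the additional assumption $\Delta\geq27d$.

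\begin{conjecture}[after Kostochka and Nakprasit]\label{conj}
Let $2\leq d\leq\Delta$. Every $d$-degenerate graph $G$ with $\Delta(G)\leq\Delta$ is equitably $r$-colorable for every $r\geq(\Delta+d+1)/2$.
\end{conjecture}

The case $d=\Delta$ is the Hajnal--Szemer\'edi Theorem, and the case $d=\Delta-1$ is the Chen--Lih--Wu Conjecture for connected graphs that are not regular. The theorem of \cite{KN} always uses more than $14d$ colors. A related theorem of Kostochka, Nakprasit, and Pemmaraju \cite{KNP} requires $r\geq16d$ and $|G|\geq15\Delta$. Our main result replaces $27$ by $1+\eps$ when $\Delta$ is large, with no assumption on the order of the graph.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $\Delta_0$ with the following property. If $d\geq2$ and $\Delta\geq\max\{\Delta_0,(1+\eps)d\}$, then every $d$-degenerate graph $G$ with $\Delta(G)\leq\Delta$ is equitably $r$-colorable for every
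\[
r\geq\frac{\Delta+d+1}{2}.
\]
\end{thm}

The example above shows that the bound on $r$ is optimal for every such pair $(d,\Delta)$. Since graphs in $\mathcal G_{m_1,m_2}$ are $\lfloor2m_1\rfloor$-degenerate, we obtain the following.

\begin{thm}\label{thm:density}
For every $\eps>0$ there is $\Delta_0$ with the following property. If $G\in\mathcal G_{m_1,m_2}$, $m_1\geq1$, and $\Delta(G)\geq\max\{\Delta_0,(2+\eps)m_1\}$, then $G$ is equitably $r$-colorable for every $r\geq(\Delta(G)+\lfloor2m_1\rfloor+1)/2$.
\end{thm}

No relation between $m_1$ and $m_2$ is needed. Condition \eqref{eq:LZ} implies $\Delta\geq4m_1$. Under that condition, and for large $\Delta$, the $\Delta$ colors of \cite{LZ,CS} are thus reduced to $(3\Delta+2)/4$. If moreover $\Delta\geq6.21d$, they are reduced to $0.67\Delta$ for $\mathcal G_d$ and to $0.59\Delta$ for $d$-degenerate graphs.

If $\Delta<(1+\eps)d$, then $(\Delta+d)/2+\eps\Delta>\Delta$ and the Hajnal--Szemer\'edi Theorem applies. Hence Conjecture \ref{conj} is asymptotically true in its whole range.

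\begin{thm}\label{thm:asymptotic}
Uniformly for $2\leq d\leq\Delta$, every $d$-degenerate graph $G$ with $\Delta(G)\leq\Delta$ is equitably $r$-colorable for every $r\geq(\Delta+d)/2+o(\Delta)$.
\end{thm}

We do not prove Conjecture \ref{conj} when $\Delta$ is small, nor in its exact form when $\Delta/d$ tends to $1$.

Section 2 handles large color classes and proves a weighted exchange inequality. Section 3 handles classes of bounded size. There the absorbing method and the exchange inequality force a counterexample to contain several approximate copies of the example above, and we color such a graph directly.

\section{Preliminaries}

We write $e(v,S)$ for the number of neighbors of $v$ in $S$, and call the members of $S\setminus N(v)$ the \emph{non-neighbors} of $v$ in $S$. In a graph with linearly ordered vertices, $N^-(v)$ is the set of earlier neighbors of $v$. A $d$-degenerate graph is always ordered so that $|N^-(v)|\leq d$ for all $v$. For integers $d<r$, a graph is \emph{$(d,r)$-admissible} if it is $d$-degenerate and has maximum degree at most $2r-1-d$.

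Besides the theorem of \cite{KN}, we use two results on hypergraph matchings.

\begin{lem}[Lo and Markstr\"om {\cite[Lemma 1.1]{LM}}]\label{lem:absorb}
For all $s\geq2$ and $\alpha,\delta>0$ there is $\eta>0$ such that the following holds for every $s$-uniform hypergraph of sufficiently large order $n$. Suppose that for any two vertices $u,v$ there are at least $\alpha n^{2s-1}$ sets $S$ of $2s-1$ other vertices such that both $S+u$ and $S+v$ have perfect matchings. Then there is a set $A$ with $|A|\leq\delta n$ such that $A\cup W$ has a perfect matching whenever $W$ is disjoint from $A$, $|W|\leq\eta n$, and $s$ divides $|W|$.
\end{lem}

\begin{lem}[Kahn \cite{Kahn}]\label{lem:kahn}
For all $s\geq2$ and $\eta>0$ there is $\theta>0$ such that the following holds. If an $s$-uniform hypergraph has a fractional matching $x$ with $\sum_{e\supseteq\{u,v\}}x(e)\leq\theta$ for all distinct vertices $u,v$, then it has a matching of size at least $(1-\eta)\sum_e x(e)$.
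\end{lem}

The next reduction follows \cite[Lemma 2.4]{LZ}.

\begin{lem}\label{lem:divisible}
If every $(d,r)$-admissible graph of order divisible by $r$ is equitably $r$-colorable, then so is every $(d,r)$-admissible graph.
\end{lem}

\begin{proof}
Let $|G|=rs-p$ with $0<p<r$. If $p\leq d$, color the admissible graph $G\cup K_p$ equitably and restrict the coloring to $G$. Otherwise color the first $r(s-1)$ vertices equitably, and give the other $r-p$ vertices distinct colors in order. At each step at most $d+(r-p-1)<r$ colors are forbidden.
\end{proof}

\begin{lem}\label{lem:pairs}
Every $(d,r)$-admissible graph of order $2r$ is equitably $r$-colorable.
\end{lem}

\begin{proof}
Let $G$ be a counterexample with the fewest edges, and choose an edge $xy$ with $\deg(x)\leq d$. An equitable $r$-coloring of $G-xy$ has $\{x,y\}$ as a class. Every other class sends at least two edges to $\{x,y\}$, since otherwise the four vertices split into two independent pairs. Thus $\deg(x)+\deg(y)\geq2r$, a contradiction.
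\end{proof}

Our next goal is Lemma \ref{lem:large}, on large color classes. Repeated random splitting of the following kind was used by Alon \cite{Alon}.

\begin{lem}\label{lem:split}
Let $q\geq2$ and let $D$ be sufficiently large in terms of $q$. Let $G$ be an ordered graph with $\Delta(G)\leq D$, and let $\mathcal P$ be a partition of $V(G)$. Then there is a partition $V_1,\dots,V_q$ of $V(G)$ that divides each member of $\mathcal P$ as evenly as possible and satisfies
\[
|M\cap V_i|\leq |M|/q+D^{2/3}
\]
for every $i$ and every set $M$ of the form $N(v)$ or $N^-(v)$.
\end{lem}

\begin{proof}
Cut each member of $\mathcal P$ into groups of size $q$ and at most one smaller group. Map each group injectively into $\{1,\dots,q\}$, uniformly and independently. Then $|M\cap V_i|$ has mean $|M|/q$ and is a sum of at most $D$ independent indicator variables. By Hoeffding's inequality, the requirements at a given vertex fail with probability at most $2q\exp(-2D^{1/3})$. This event is mutually independent of all but at most $qD^2$ such events, so the Lov\'asz Local Lemma applies.
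\end{proof}

The next proof combines Valiant's depth reduction \cite{Val} with a version of the familiar recoloring procedure for degenerate graphs (compare \cite{DFFV}).

\begin{lem}\label{lem:halve}
Fix $D$ and a power of two $p$, and let $n\to\infty$. Let $G$ be an ordered graph with $|G|\leq n$, $\Delta(G)\leq D$, and $|N^-(v)|<p$ for all $v$. For every $W\subseteq V(G)$, all but $o(n)$ vertices of $G$ can be properly $p$-colored so that each color appears on $|W|/p+o(n)$ vertices of $W$.
\end{lem}

\begin{proof}
The case $p=1$ is trivial. By induction, it suffices to find disjoint sets $X_1,X_2$ covering all but $o(n)$ vertices such that $|X_i\cap W|=|W|/2+o(n)$ and each vertex of $X_i$ has at most half of its earlier neighbors in $X_i$.

Number the vertices in order, using $\ell=\lceil\log_2n\rceil$ binary digits. Label each edge by the most significant position in which its ends differ. Obtain $H$ by deleting the edges with the $\lfloor\sqrt\ell\rfloor$ least frequent labels; only $o(n)$ edges are deleted. The number formed by the digits in the other positions strictly increases along every increasing path of $H$. Such paths therefore have at most $2^{\ell-\lfloor\sqrt\ell\rfloor}=o(n)$ vertices.

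In a red--blue coloring of $H$, call a vertex \emph{unhappy} if more than half of its earlier neighbors have its color. Flipping the color of an unhappy vertex makes it happy, and can otherwise affect only its later neighbors. Greedily choose a coloring $\varphi$ with no unhappy vertex. The opposite coloring $\bar\varphi$ has none either. Starting from $\varphi$, repeat the following step. If there is an unhappy vertex, flip the last one. If not, flip the first vertex on which the current coloring differs from $\bar\varphi$.

A flip of the first kind lexicographically decreases the indicator vector of the unhappy vertices. After a flip of the second kind at $v$, all vertices up to and including $v$ agree with $\bar\varphi$, and they are never flipped again. Hence the process ends at $\bar\varphi$.

After every flip there is an increasing path $v_1\cdots v_j$ in $H$ such that each unhappy vertex $w$ is adjacent to some $v_i$ with $v_i<w<v_{i+1}$, where $v_{j+1}=\infty$. Indeed, after a flip of the second kind, take the flipped vertex alone. When the last unhappy vertex $w$ is flipped and $i$ is its index, replace the path by $v_1\cdots v_iw$. Thus only $o(n)$ vertices are unhappy at any time.

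At some moment the numbers of red and blue vertices in $W$ differ by at most one. Deleting the unhappy vertices and the ends of the edges in $E(G)\setminus E(H)$ from that coloring gives $X_1$ and $X_2$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $0<\eps<1$, let $r$ be sufficiently large in terms of $\eps$, and let $s$ be sufficiently large in terms of $\eps$ and $r$. If $d\leq(1-\eps)r$, then every $d$-degenerate graph $G$ with $\Delta(G)\leq4r$ and $|G|=rs$ is equitably $r$-colorable.
\end{lem}

\begin{proof}
We fix $r$ and let $n=rs\to\infty$. Choose a power of two $p$ with $\eps r/40<p\leq\eps r/20$, and write $r=qp+b$ with $3p\leq b<4p$. Then $qp>(1-\eps/5)r$ and $q<40/\eps$. Divide the colors into palettes $P_1,\dots,P_q$ of size $p$ and $b$ \emph{spare} colors.

Greedily choose a set $Z$ of $\lfloor\eps n/(100r^2)\rfloor$ vertices at pairwise distance at least three. Its closed neighborhood $N[Z]$ has at most $\eps n/20$ vertices. Choose disjoint independent sets $S_1,\dots,S_b$ outside $N[Z]$, each of size $s-\lfloor|Z|/(2b)\rfloor$. This is possible because at least $(1-\eps/4)n\geq(d+1)s$ vertices are available at each step. Put $S=\bigcup S_j$ and $\mu=|Z|/(qp)=\Theta(n)$.

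Apply Lemma \ref{lem:split} with $D=4r$ to the partition consisting of $S$, $Z$, and the remaining vertices. The number of earlier neighbors of any vertex in any $V_i$ is at most
\begin{equation}\label{eq:back}
d/q+(4r)^{2/3}\leq(1-4\eps/5)p+(4r)^{2/3}\leq p-2.
\end{equation}
In $G[V_i]$, temporarily move $Z\cap V_i$ to the front of the order, and add edges that arrange all but fewer than $p$ of its vertices into disjoint copies of $K_p$. No vertex of $G$ has two neighbors in $Z$, so every vertex still has fewer than $p$ earlier neighbors. Apply Lemma \ref{lem:halve} with $W=V_i\setminus S$ and the palette $P_i$. Doing this for all $i$ properly colors $G-U$, where $|U|=o(n)$. Each palette color appears on $s+\mu/2+o(n)$ vertices outside $S$. It also appears on $\mu-o(n)$ vertices of $Z$, since it occurs in every fully colored copy of $K_p$ in its part.

We now extend the coloring to $U$. Let $\rho(v)$ be the distance from $v$ to $U$ in $G$. For every $i$, uncolor all $v\in V_i$ with $\rho(v)\leq i$. Color the uncolored vertices in the original order, allowing $v$ the spare colors and the palettes $P_i$ with $i>\rho(v)$. These are $(q-\rho(v))p+b$ colors. All neighbors of $v$ in parts $V_i$ with $i>\rho(v)$ were uncolored, so no vertex that kept its color forbids an allowed color. Every neighbor that was uncolored lies in a part $V_i$ with $i\geq\rho(v)-1$. By \eqref{eq:back}, at most $(q-\rho(v)+2)p$ of these neighbors precede $v$. As $b\geq3p$, we obtain a proper coloring of $G$.

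Only $o(n)$ vertices have $\rho(v)\leq q+1$, and so far the spare colors occur only where $\rho(v)\leq q$. Give the $j$th spare color to all $v\in S_j$ with $\rho(v)>q+1$. The coloring remains proper, each spare class has fewer than $s$ vertices, and each other class has $s+\mu/2+o(n)$ vertices. Each of the latter classes contains $\mu-o(n)$ vertices $v\in Z$ with $\rho(v)>q+1$. These vertices are pairwise nonadjacent and have no neighbor in a spare class. Moving the appropriate numbers of them to the spare classes makes every class have size $s$.
\end{proof}

It is essential that the lower bound on $s$ can be made independent of $r$.

\begin{lem}\label{lem:large}
For every $0<\eps<1$ there are $C$ and $s_0$ such that the following holds. If $r\geq C$, $s\geq s_0$, and $d\leq(1-\eps)r$, then every $d$-degenerate graph with maximum degree at most $2r$ and order $rs$ is equitably $r$-colorable.
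\end{lem}

\begin{proof}
Let $C$ be a large integer, put $x_j=r/2^j$, and choose $i\geq 0$ with $C\leq x_i<2C$. Let $r^*=\lfloor x_i\rfloor$. Since $2^ir^*\geq(1-1/C)r\geq d+1$, we can successively remove $r-2^ir^*$ independent sets of size $s$ and use them as color classes.

Bisect the remaining graph repeatedly, applying Lemma \ref{lem:split} with $q=2$ and $D=3x_j$ to each graph at level $j=0,\dots,i-1$. We have
\[
10x_j^{2/3}+(3x_j)^{2/3}\leq20x_{j+1}^{2/3}.
\]
By induction, each graph at level $j$ therefore has maximum degree at most $2x_j+20x_j^{2/3}\leq3x_j$ and degeneracy at most $(1-\eps)x_j+20x_j^{2/3}$. The $2^i$ graphs at level $i$ have order $r^*s$, maximum degree at most $4r^*$, and degeneracy at most $(1-\eps/2)r^*$. As $C\leq r^*<2C$, Lemma \ref{lem:fixed} colors each of them equitably with $r^*$ colors once $s$ is large in terms of $\eps$.
\end{proof}

For bounded $s$ we pass through a linear program. A \emph{fractional $s$-tiling} of a graph $H$ assigns nonnegative weights to its independent $s$-sets so that the total weight at every vertex is $1$. An \emph{$s$-weighting} is a function $w:V(H)\to[0,1]$ such that $w(J):=\sum_{v\in J}w(v)\leq1$ for every independent set $J$ with $|J|\leq s$.

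\begin{lem}\label{lem:dual}
If $H$ has no fractional $s$-tiling, then it has an $s$-weighting $w$ with $w(V(H))>|H|/s$ and an independent set $I$ with $|I|<s$ and $w(I)=1$.
\end{lem}

\begin{proof}
Take a fractional cover of $V(H)$ by independent sets of size at most $s$ that has minimum total weight $\kappa$. By passing to subsets, we may assume that each vertex is covered exactly once. The cover is not a fractional $s$-tiling, so some set $I$ in its support has size less than $s$. Hence $\kappa>|H|/s$. An optimal dual solution $w$ is an $s$-weighting of total weight $\kappa$, and complementary slackness gives $w(I)=1$.
\end{proof}

The following inequality is the source of the bound $(\Delta+d+1)/2$. Exchanges that enlarge an independent set by one vertex also play a role in \cite{KK,CS}.

\begin{lem}\label{lem:exchange}
Let $w$ be an $s$-weighting of $H$, and let $I$ be an independent set with $|I|<s$. Let $Y$ be the union of a family of disjoint independent sets. For $z\in I$, let $\sigma(z)$ be the number of sets in the family that contain exactly one neighbor of $z$. Then
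\[
w(Y)\leq1+\frac12\sum_{z\in I}w(z)\bigl(e(z,Y)+\sigma(z)\bigr)+|Y|\bigl(1-w(I)\bigr).
\]
\end{lem}

\begin{proof}
Put $g(1)=2$, and $g(x)=x$ for $x\neq1$. Since $w(I)\leq1$, it suffices to show that every independent set $J$ disjoint from $I$ satisfies
\begin{equation}\label{eq:oneclass}
2w(J)\leq\sum_{z\in I}w(z)\,g(e(z,J))+2|J|\bigl(1-w(I)\bigr).
\end{equation}
Place two chips on each vertex of $J$, and perform rounds until no chip is left. A round starts with a set $B$ consisting of one vertex that has a chip. As long as some $z\in N(B)\cap I$ has not been treated in this round, we \emph{treat} it: among the neighbors of $z$ in $J\setminus B$ that have chips, if there are any, we add to $B$ one with the most chips. The round ends by removing one chip from every vertex of $B$.

The final set satisfies $|B|\leq|N(B)\cap I|+1$. Thus $(I\setminus N(B))\cup B$ is independent and has size at most $s$, which gives
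\[
w(B)\leq w(N(B)\cap I)+1-w(I).
\]
There are at most $2|J|$ rounds, and each vertex of $J$ lies in $B$ exactly twice. Summing over the rounds gives \eqref{eq:oneclass}, provided that a vertex $z$ with $e(z,J)=x$ is treated at most $g(x)$ times.

The rounds treating $z$ are exactly those that remove a chip from $N(z)$, so this is clear for $x\leq1$. Let $x\geq2$. Such a round removes at least two chips from $N(z)$, unless only one neighbor $y$ of $z$ still has chips. In that event $y$ has just one chip. Indeed, if $y$ had two, then the previous treatment of $z$ would have selected another neighbor with two chips, and that neighbor would still have one. Hence every round treating $z$, except possibly the last, removes at least two of the $2x$ chips on $N(z)$. There are at most $x$ such rounds.
\end{proof}

The hypotheses of Theorem \ref{thm:main} imply $r\geq(1+\eps/2)d$, $r\geq\Delta_0/2$, and $\Delta\leq2r-1-d$. It is therefore enough to prove the following.

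\begin{thm}\label{thm:final}
For every $0<\eps<1$ there is $r_0$ such that, if $r\geq r_0$ and $2\leq d\leq(1-\eps)r$, then every $(d,r)$-admissible graph is equitably $r$-colorable.
\end{thm}

\section{Proof of Theorem \ref{thm:final}}

Suppose that for some $\eps$ there is a sequence of counterexamples $G$ with $r\to\infty$. Asymptotic notation refers to this sequence, all estimates are uniform over the vertices concerned, and we pass to subsequences freely.

By Lemmas \ref{lem:divisible}, \ref{lem:pairs}, and \ref{lem:large}, we may assume that $n:=|G|=rs$ for a fixed $s\geq3$. By \cite{KN}, we have $2r-1-d<27d$. With $t=r-d$, this gives
\[
d=\Theta(r),\qquad \eps r\leq t<r,\qquad \Delta(G)\leq d+2t-1.
\]

\begin{claim}\label{cl:H}
We can delete $o(r)$ vertices from $G$ and add $o(r)$ edges at each vertex to obtain a graph $H$ with no fractional $s$-tiling.
\end{claim}

\begin{proof}
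We first verify the hypothesis of Lemma \ref{lem:absorb} for the hypergraph of independent $s$-sets of $G$. Let $g=\lfloor\eps r/4\rfloor$. In any induced subgraph of $G$, each of the last $g$ vertices has a closed neighborhood of size at most $d+g$.

Let $x$ be one of the last $g$ vertices of $G$, and let $u\neq x$. Deleting $N[u]\cup N[x]$ leaves at least $(s-2)r-g$ vertices. Now repeat the following $s-1$ times: select one of the last $g$ remaining vertices and delete its closed neighborhood. This is possible, because before each selection at least
\[
(s-2)r-g-(s-2)(d+g)=(s-2)(t-g)-g\geq g
\]
vertices remain. We obtain $\Omega(n^{s-1})$ sets $Q$ such that both $Q+u$ and $Q+x$ are independent $s$-sets.

Given distinct $u,v$, choose $x\notin\{u,v\}$ among the last $g$ vertices, a set $Q$ for $(u,x)$, and a set $Q'$ for $(v,x)$, with $Q,Q',\{u,v\}$ pairwise disjoint. This produces $\Omega(n^{2s-1})$ sets $S=Q\cup Q'\cup\{x\}$ for which both $S+u$ and $S+v$ split into two independent $s$-sets, as required.

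Fix a small $\delta>0$. Take $\eta$ and $A$ from Lemma \ref{lem:absorb}, take $\theta$ from Lemma \ref{lem:kahn}, and put $m=\lceil2/\theta\rceil$ and $H_1=G-A$. If $H_j$ has a fractional $s$-tiling $x_j$, obtain $H_{j+1}$ by adding as edges all pairs whose total $x_j$-weight exceeds $1/m$. Each vertex gains at most $(s-1)m$ neighbors.

Suppose that $x_1,\dots,x_m$ all exist. A pair has weight greater than $1/m$ in at most one of them, so its weight in their average is at most $2/m$. By Lemma \ref{lem:kahn}, disjoint independent $s$-sets cover all but at most $\eta n$ vertices of $G-A$. The number of uncovered vertices is divisible by $s$, so $A$ absorbs them and $G$ is equitably $r$-colorable, a contradiction.

Thus, for each fixed small $\delta$ and all large $r$, deleting at most $\delta n$ vertices and adding at most $\delta n$ edges at each vertex gives a graph with no fractional $s$-tiling. Now let $\delta$ tend to zero sufficiently slowly.
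\end{proof}

In the next two claims we work in $H$. It has maximum degree at most $d+2t+o(r)$ and degeneracy at most $d+o(r)$. Fix a proper coloring of $H$ with $d+o(r)$ possibly empty classes. Let $\sigma(z)$ count the classes that contain exactly one neighbor of $z$. Take $w$ from Lemma \ref{lem:dual}, so that $w(V(H))\geq r-o(r)$.

For $0\leq j<s$, let $w_j$ be the largest weight of an independent set of size at most $j$. We may assume that each $w_j$ converges. Since $w_0=0$ and $w_{s-1}=1$, there is a least $q$ with $w_q\to1$, and $1\leq q\leq s-1$. Call an independent $q$-set \emph{heavy} if its weight is $1-o(1)$. By the choice of $q$, every vertex of a heavy set has weight $\Omega(1)$. For a heavy set $I$, Lemma \ref{lem:exchange} gives
\[
d+t-o(r)\leq\frac12\sum_{z\in I}w(z)\bigl(d+2t+\sigma(z)\bigr).
\]
As $\sigma(z)\leq d+o(r)$, it follows that
\begin{equation}\label{eq:sigma}
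\sigma(z)=d+o(r)\quad\text{for every vertex $z$ of a heavy set.}
\end{equation}
Fix a heavy set $I=\{z_1,\dots,z_q\}$. Call a class \emph{regular} if it contains exactly one neighbor of each $z_i$. By \eqref{eq:sigma}, only $o(r)$ classes are not regular. Let $Y$ be their union; note that $I\subseteq Y$.

\begin{claim}\label{cl:K}
We have $w(Y)=t+o(r)$. Moreover, there are disjoint cliques $K_1,\dots,K_q$ outside $Y$, each of size $d+o(r)$, such that every $y\in K_i$ has weight $w(z_i)+o(1)$ and has $o(r)$ neighbors in each $K_j$ with $j\neq i$.
\end{claim}

\begin{proof}
Each $z_i$ has at most $2t+o(r)$ neighbors in $Y$. Applying Lemma \ref{lem:exchange} to the classes in $Y$ gives $w(Y)\leq t+o(r)$. Hence $w(V(H)\setminus Y)\geq d-o(r)$.

For $y\notin Y$, put $\lambda(y)=w(N(y)\cap I)-w(y)$. The set $(I\setminus N(y))+y$ is independent and has size at most $s$, so $\lambda(y)\geq-o(1)$. If $e(y,I)\geq2$, this set has size less than $q$, so $\lambda(y)=\Omega(1)$. By the definition of a regular class,
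\[
\sum_{y\notin Y}\lambda(y)=d-w(V(H)\setminus Y)+o(r)\leq o(r).
\]
The sum is also at least $-o(r)$. Therefore $w(V(H)\setminus Y)=d+o(r)$ and $w(Y)=t+o(r)$. Furthermore, $\lambda(y)=o(1)$ for all but $o(r)$ vertices $y\notin Y$.

Let $K_i$ consist of the neighbors of $z_i$ outside $Y$, apart from these exceptions. Then $|K_i|=d+o(r)$, and each $y\in K_i$ has $N(y)\cap I=\{z_i\}$ and $w(y)=w(z_i)+o(1)$. If $y,y'\in K_i$ were distinct and nonadjacent, then $I-z_i+y+y'$ would be an independent set of size at most $s$ and weight greater than $1$. Thus $K_i$ is a clique.

Finally, $I-z_i+y$ is heavy for every $y\in K_i$. By \eqref{eq:sigma} and the size of $K_i$, all but $o(r)$ classes contain exactly one neighbor of $y$, and this neighbor lies in $K_i$. Each other class has at most one vertex of $K_j$. Hence $e(y,K_j)=o(r)$.
\end{proof}

\begin{claim}\label{cl:L}
We have $q=s-1$. Moreover, there are disjoint sets $L_1,\dots,L_q\subseteq Y$, each of size $2t+o(r)$, such that every vertex of $L_i$ has $o(r)$ non-neighbors in $K_i$.
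\end{claim}

\begin{proof}
Choose $y_i\in K_i$ uniformly and independently, and put $T=\{y_1,\dots,y_q\}$. By Claim \ref{cl:K}, there is a positive $\gamma=o(1)$ with the following properties. The set $T$ is independent with probability at least $1-\gamma$. We always have $w(T)\geq1-\gamma$ and $w(T-y_i)\geq1-w(z_i)-\gamma$. Finally, $Y$ consists of at most $\gamma r$ classes.

Put $\theta=\gamma^{1/(2s)}$, and let $L_i$ be the set of vertices of $Y$ with fewer than $\theta r$ non-neighbors in $K_i$. A vertex of $K_i$ has at most $2t+o(r)$ neighbors outside $K_i$. Counting the edges between $K_i$ and $L_i$ gives
\begin{equation}\label{eq:Lupper}
|L_i|\leq2t+o(r).
\end{equation}
For $i\neq j$, the set $M=L_i\cap L_j$ has size $o(r)$. Otherwise, take $K_i\cup K_j\cup M$ and discard the $o(r)$ vertices of $K_i\cup K_j$ that are adjacent to less than half of $M$. The rest induces a graph of minimum degree at least $\min\{d+|M|/2,\,2d\}-o(r)$, contrary to the degeneracy of $H$.

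Suppose that $y\in Y$ belongs to no $L_i$. With probability at least $\theta^s-\gamma\geq\sqrt\gamma/2$, the set $T+y$ is independent. Hence $w(y)\leq\gamma$.

Suppose next that $y$ belongs to $L_i$ and to no other $L_j$. With probability at least $\sqrt\gamma/2$, the set $T-y_i+y$ is independent. Put $f=s-q+1\geq2$, and call such a vertex $y$ \emph{big} if $w(y)>(w(z_i)+\gamma)/f$. For any $T$, a class contains fewer than $f$ big vertices $y\in L_i$ for which $T-y_i+y$ is independent. Indeed, $f$ of them would form with $T-y_i$ an independent $s$-set of weight greater than $1$. Taking expectations, we see that $L_i$ contains at most $2f\sqrt\gamma\,r=o(r)$ big vertices.

All weights are at most $1$, so these estimates give
\[
t-o(r)\leq w(Y)\leq\frac1f\sum_{i=1}^q w(z_i)|L_i|+o(r).
\]
Recall that $t=\Theta(r)$, $w(I)\leq1$, and $w(z_i)=\Omega(1)$. By \eqref{eq:Lupper}, we must have $f=2$ and $|L_i|=2t+o(r)$ for each $i$. It remains to discard the $o(r)$ vertices that lie in two of the sets $L_i$.
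\end{proof}

From now on we work in $G$. We have $q=s-1\geq2$, and every vertex of $K_i\cup L_i$ has $o(r)$ non-neighbors in $K_i$ also in $G$.

\begin{claim}\label{cl:clean}
After removing $o(r)$ vertices from the sets $K_i$ and $L_i$, we can extend these sets to a partition $K_1,\dots,K_q,L_1,\dots,L_q,R,X$ of $V(G)$ such that, for some positive $\gamma=o(1)$ and all $i$:
\begin{enumerate}
\item[(a)] $|X|\leq\gamma r$, and $|K_i|$ and $|L_i|$ differ from $d$ and $2t$, respectively, by at most $\gamma r$;
\item[(b)] each vertex of $K_i$ has at most $\gamma r$ non-neighbors in $K_i\cup L_i$ and at most $\gamma r$ neighbors outside $K_i\cup L_i$;
\item[(c)] each vertex of $L_i$ has at most $\gamma r$ non-neighbors in $K_i$ and at most $\gamma r$ neighbors in $L:=\bigcup_jL_j$;
\item[(d)] each vertex outside $K_i\cup L_i\cup X$ has at most $\gamma r$ neighbors in $K_i$.
\end{enumerate}
\end{claim}

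\begin{proof}
By averaging, after removing $o(r)$ vertices from $K_i$, each remaining vertex of $K_i$ has $o(r)$ non-neighbors in $K_i\cup L_i$. The bound on $\Delta(G)$ then gives (b).

The last vertex of $K_i$ has $d-o(r)$ earlier neighbors in $K_i$, and hence only $o(r)$ earlier neighbors in $L_i$. By (b), only $o(r)$ vertices of $L_i$ precede it; remove them from $L_i$. Now each vertex of $L_i$ has $d-o(r)$ earlier neighbors in $K_i$, and so it has $o(r)$ other earlier neighbors. Thus $\lVert G[L]\rVert=o(r^2)$. By (b), there are also only $o(r^2)$ edges from $K_i$ to the outside of $K_i\cup L_i$.

If $\gamma$ tends to zero sufficiently slowly, then only $o(\gamma r)$ vertices violate (c) or (d). Move them to $X$, and let $R$ be the set of vertices not yet assigned.
\end{proof}

Take $\gamma$ from Claim \ref{cl:clean} and now put $\theta=\sqrt\gamma$. Say that a vertex \emph{covers} a set if it has fewer than $\theta r$ non-neighbors in that set. Define
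\[
a_i(v)=\begin{cases}
2&\text{if $v$ covers both $K_i$ and $L_i$,}\\
1&\text{if $v$ covers $K_i$ but not $L_i$,}\\
0&\text{if $v$ does not cover $K_i$.}
\end{cases}
\]
Outside $X$, the function $a_i$ equals $2$ on $K_i$, $1$ on $L_i$, and $0$ elsewhere. If $a_i(v)=2$, then $v$ has $O(\theta r)$ neighbors outside $K_i\cup L_i$, so $a_j(v)=0$ for all $j\neq i$. We extend $a_i$ additively to sets. By (a),
\[
h_i:=a_i(V(G))-2r=O(\gamma r).
\]
Most of our color classes will have $a_i$-value $2$ for all $i$. If $h_i>0$, some classes need a larger value. The exact bounds on the degeneracy and the maximum degree provide them.

\begin{claim}\label{cl:matching}
If $h_i>0$, then there are $\Omega(h_i/\theta)$ disjoint nonadjacent pairs $\{v,v'\}$ with $v'\in K_i\cup L_i$ and $a_i(v)+a_i(v')\geq3$.
\end{claim}

\begin{proof}
Let $A=\{v:a_i(v)=2\}$ and $B=\{v:a_i(v)\geq1\}$. Then $K_i\subseteq A\subseteq K_i\cup X$, $B\subseteq K_i\cup L_i\cup X$, and
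\[
h_i=(|A|-d)+(|B|-d-2t).
\]
Suppose first that $|B|-d-2t\geq h_i/2$. Since $\Delta(G)\leq d+2t-1$, every $v'\in K_i$ has at least $h_i/2$ non-neighbors in $B-v'$. Let $F$ be the graph formed by these nonadjacent pairs.

Otherwise $|A|-d\geq h_i/2$. The last vertex of $A$ has $d-O(\theta r)$ earlier neighbors in $K_i$ and covers $L_i$. Hence all but $O(\theta r)$ vertices of $L_i$ come after every vertex of $A$. Each of them has at most $d$ neighbors in $A$, and so at least $h_i/2$ non-neighbors in $A$. In this case let $F$ consist of the nonadjacent pairs between $L_i$ and $A$.

In both cases $F$ has $\Omega(rh_i)$ edges. By (a)--(c) and the definition of covering, $\Delta(F)\leq\theta r$. Any maximal matching of $F$ is as required.
\end{proof}

We now construct an equitable $r$-coloring of $G$. Steps 1--3 greedily remove $O(\gamma r)$ independent $s$-sets, and Step 4 colors the rest. Put $T_j(v)=K_j$ if $a_j(v)=0$, and $T_j(v)=L_j$ if $a_j(v)=1$. In either case $v$ has at least $\theta r$ non-neighbors in $T_j(v)$. By (b)--(d), a vertex of $K_i\cup L_i$ has $O(\gamma r)$ neighbors in $K_j\cup L_j$ for $j\neq i$, and a vertex of $L_i$ has at most $\gamma r$ neighbors in $L_i$. As $\gamma=o(\theta)$, each selection below can be made among unused vertices so that the set stays independent.

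\smallskip
\emph{Step 1.} Consider the indices with $h_i>0$ in increasing order of $h_i$. For each such $i$, remove $h_i$ sets of the following form. Take an unused pair $\{v,v'\}$ from Claim \ref{cl:matching}. One exists, since at most $s^2h_i$ vertices have been used. As $a_i(v)\geq1$, we have $a_j(v)\leq1$ for all $j\neq i$. Add one vertex of $T_j(v)$ for each $j\neq i$. The resulting $s$-set has $a_i$-value $3$ or $4$, and $a_j$-value $2$ for $j\neq i$.

\smallskip
\emph{Step 2.} Remove each remaining $v\in X$ in an $s$-set whose $a_j$-value is $2$ for all $j$. If $a_j(v)\leq1$ for all $j$, add to $v$ one vertex of each $T_j(v)$. If $a_i(v)=2$, choose $j\neq i$, and add two vertices of $L_j$ and one vertex of each $K_l$ with $l\notin\{i,j\}$. This is possible because $v$ has only $O(\theta r)$ neighbors in these sets.

\smallskip
\emph{Step 3.} If the remaining set $V'$ has $r's$ vertices, then now $0\leq2r'-a_i(V')=O(\gamma r)$ for all $i$. Whenever this difference is positive, remove an $s$-set consisting of one vertex of $L_i$, two vertices of some $L_j$ with $j\neq i$, and one vertex of each $K_l$ with $l\notin\{i,j\}$. This lowers the difference for $i$ by one and leaves the other differences unchanged.

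\smallskip
\emph{Step 4.} We are left with $R$ and sets $K_i'\subseteq K_i$ and $L_i'\subseteq L_i$, each of the latter having size $\Theta(r)$. If $r's$ vertices remain, then
\[
2|K_i'|+|L_i'|=2r'\quad\text{for all $i$,}\qquad\text{and hence}\qquad |R|+\frac12\sum_{i=1}^q|L_i'|=r'.
\]
In particular, $|L_i'|$ is even. By (c) and Dirac's theorem, $L_i'$ splits into nonadjacent pairs. These pairs and the single vertices of $R$ form $r'$ independent sets.

For $i=1,\dots,q$ in turn, consider those of the $r'$ sets that contain no vertex of $L_i'$. There are $r'-|L_i'|/2=|K_i'|$ of them. By (d), each has neighbors among at most $s\gamma r$ vertices of $K_i'$. By (b), each vertex of $K_i'$ has neighbors in at most $\gamma r$ of the sets. Both numbers are less than $|K_i'|/2$, so Hall's theorem lets us add a different vertex of $K_i'$ to each set while preserving independence.

In the end, each pair has received $q-1$ vertices and each single vertex has received $q$. All sets now have size $s$. Together with the sets from Steps 1--3 they form an equitable $r$-coloring of $G$, a contradiction. \qed

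\section{Concluding Remarks}

A graph is \emph{$k$-planar} if it has a plane drawing with at most $k$ crossings on each edge. For $k\geq2$, such a graph on $n$ vertices has at most $3.81\sqrt k\,n$ edges \cite{Ack}. Liu and Zhang \cite{LZ} deduced that every $r\geq\Delta$ suffices when $\Delta\geq19.57\sqrt k$. For large $\Delta$, Theorem \ref{thm:density} lowers both bounds.

\begin{cor}
There is an absolute constant $\Delta_0$ such that, for $k\geq2$, every $k$-planar graph with maximum degree $\Delta\geq\max\{\Delta_0,7.63\sqrt k\}$ is equitably $r$-colorable for every $r\geq(\Delta+1)/2+3.81\sqrt k$.
\end{cor}

The fractional relaxation of Conjecture \ref{conj} holds with no restriction on the parameters.

\begin{cor}
For all $d<r$ and $s\geq1$, every $(d,r)$-admissible graph of order $rs$ has a fractional $s$-tiling.
\end{cor}

\begin{proof}
Otherwise take $w$ and $I$ from Lemma \ref{lem:dual}, and apply Lemma \ref{lem:exchange} to the classes of a proper $(d+1)$-coloring. Every vertex $z$ satisfies either $\sigma(z)\leq d-1$ or $\deg(z)=\sigma(z)=d$. In both cases $\deg(z)+\sigma(z)\leq2r-2$. The total weight is therefore at most $r$, a contradiction.
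\end{proof}

Our argument gives no explicit value of $\Delta_0$. It uses $r-d=\Omega(r)$ both in Lemma \ref{lem:large} and throughout Section 3, so the range $\Delta=(1+o(1))d$ of Conjecture \ref{conj} will need a further idea.

Finally, Theorem \ref{thm:main} is sharp for degenerate graphs, but we do not expect Theorem \ref{thm:density} to be sharp for $\mathcal G_m$. For odd integers $a\leq\Delta$, the graph $K_{a,\Delta}$ lies in $\mathcal G_m$ with $m=a\Delta/(a+\Delta)$. It has no equitable coloring with $(a+\Delta)/2=\Delta^2/(2\Delta-2m)$ colors. We ask whether every $r>\Delta^2/(2\Delta-2m)$ suffices for the graphs in $\mathcal G_m$ with maximum degree $\Delta\geq2m$.

\end{document}
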